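# Deformations of local Calabi–Yau manifolds and of their exceptional divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which deformations of the exceptional divisor $E$ of a good crepant resolution are induced by deformations of the resolution. In dimension $3$, if no rational double curve of $E$ contains more than two triple points, the obstruction space is $H^1(D;\mathcal O_D)$, where $D$ is the singular locus of $E$. The same holds in every dimension for projective resolutions with $\omega_E^{-1}$ nef. Two examples show that "two" cannot be replaced by "three," and that in general there can be obstructions even when $H^1(D;\mathcal O_D)=0$.

## 1. Introduction

Let $(X,x)$ be an isolated rational Gorenstein singularity of dimension $n\ge3$. Let $\pi\colon\widehat X\to X$ be a *good crepant resolution*: $K_{\widehat X}$ is trivial, and $E=\pi^{-1}(x)=\bigcup_{i=1}^rE_i$ is a simple normal crossing divisor. A first-order deformation of $\widehat X$ induces one of $E$, so there is a map
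$$\rho\colon H^1(\widehat X;T_{\widehat X})\longrightarrow\mathbb T^1_E .$$
Friedman and Laza [FL, Theorems 1.1 and 2.6] prove that the image of $\rho$ surjects onto $H^0(E;T^1_E)$, and that $\rho$ is surjective exactly when $H^2(\widehat X;T_{\widehat X}(-E))=0$. Their proof identifies this group with $\operatorname{Coker}\rho$.

They go on to study the group for three classes of threefolds, modeled on degenerations of $K3$ surfaces and called Types II, III$_1$ and III$_2$. They prove that it vanishes in Type III$_1$ and for irreducible $E$ of Type II, and obtain lower bounds in the remaining cases [FL, Theorem 1.3]. Already in Type II the dimension is left open, with the expectation that it depends on the higher infinitesimal neighborhoods of $E$ [FL, Remark 3.14].

Our purpose is to compute this group from $E$ alone. Let $D=E_{\rm sing}$, and consider the line bundle
$$\Lambda(E)=T^1_E\otimes\omega_E^{-1}$$
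on $D$. It is trivial because $E$ lies in a manifold with trivial canonical bundle. This is a twisted form of Friedman's $d$-semistability condition [F]. The variation of $\Lambda(E)$ in locally trivial deformations defines a map
$$\delta\colon H^1(E;T^0_E)\longrightarrow H^1(D;\mathcal O_D),$$
which obstructs extending the deformation to $\widehat X$. In Type II this obstruction was pointed out in [FL, Remark 3.13]. The question is whether there are any others.

**Theorem 1.1.** *Let $\pi\colon\widehat X\to X$ be a good crepant resolution.*

(i) *If $n=3$, then $\delta$ induces a surjection $\operatorname{Coker}\rho\to H^1(D;\mathcal O_D)$, and*
$$h^1(\mathcal O_D)=\sum_Cg(C)+\sum_ib_1(\Gamma_i).$$
*Here $C$ runs over the double curves, and $\Gamma_i$ is the dual graph of the double curves on $E_i$.*

(ii) *Assume one of the following.*

- (a) *$n=3$, and no rational double curve contains more than two triple points.*
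- (b) *$n\geq 3$, $\pi$ is projective, and $\omega_E^{-1}$ is nef.*

*Then*
$$\operatorname{Coker}\rho\cong H^2(\widehat X;T_{\widehat X}(-E))\cong H^1(D;\mathcal O_D).$$
*Moreover, a locally trivial deformation $E_A$ of $E$ over an Artin local $\mathbb C$-algebra $A$ extends to a deformation of the pair $(\widehat X,E)$ if and only if $\Lambda(E_A)$ is trivial.*

Condition (a) is combinatorial. It requires neither projectivity of $\pi$ nor positivity of $\omega_E^{-1}$. It holds whenever $E$ has no triple points, and for all three types of [FL, Definition 3.6]. In Type II the double curves are $r-1$ disjoint elliptic curves. In Type III$_2$ they are rational, and $b_1(\Gamma_i)$ is $0$ for the $s$ boundary components and $1$ for the others. Thus the lower bounds of [FL] are exact:

**Corollary 1.2.** *Under condition* (a), *$\rho$ is surjective if and only if all double curves are rational and every $\Gamma_i$ is a forest. The dimension of $\operatorname{Coker}\rho$ is $r-1$ in Type II and $r-s$ in Type III$_2$.*

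One would like to drop the hypothesis on triple points, either from the formula or at least from the criterion for surjectivity. Neither is possible.

**Theorem 1.3.** (i) *There is a good crepant resolution in dimension $3$ with at most three triple points on each double curve and with $\dim\operatorname{Coker}\rho>h^1(\mathcal O_D)$.*

(ii) *The isolated complete intersection singularity*
$$z(y_1+y_2)=x_1^3+x_2^3,\qquad y_1y_2=x_1(z^2-x_1^4)$$
*has a good crepant resolution for which $H^1(D;\mathcal O_D)=0$ but $\rho$ is not surjective.*

We do not have a general formula for the excess $\dim\operatorname{Coker}\rho-h^1(\mathcal O_D)$ in such cases.

The paper is organized as follows. Section 2 proves Theorem 1.1(i) and reduces (ii) to a vanishing statement. Section 3 proves that statement under (a). We combine Bogomolov–Sommese vanishing with a negativity lemma for bigness, as in Graf's work on the extension of forms [G1, G2]. The new difficulty is a twist by $\mathcal O_{\widehat X}(-E)$, which can be anti-ample on a component of $E$. Section 4 treats (b) by a standard covering argument, and Section 5 contains the examples.

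### Notation and conventions

We take $X$ to be a good Stein representative and shrink it when necessary. For $q>0$, the cohomology $H^q$ of a coherent sheaf on $\widehat X$ is the stalk at $x$ of $R^q\pi_*$, and it vanishes for $q\ge n$. We write $D_{ij}=E_i\cap E_j$ and $D_i=\bigcup_{j\neq i}D_{ij}$. By adjunction, $E_i|_{E_i}=K_{E_i}$ and $E|_{E_i}=K_{E_i}+D_i$. For $n=3$, a *double curve* is a connected component of some $D_{ij}$, and $q_i=h^1(\mathcal O_{E_i})$. Throughout,
$$\mathcal F=T_{\widehat X}(-\log E)(-E).$$

## 2. The obstruction map in the good crepant case

We first recall the vanishing theorem of Guillén, Navarro Aznar, Pascual Gainza, Puerta and Steenbrink [S].

**Theorem 2.1.** *Let $f\colon V\to Z$ be a proper morphism from a $d$-dimensional manifold to a reduced analytic space. Suppose that $f$ is an isomorphism over the complement of a finite set whose preimage $G$ is a simple normal crossing divisor. Then $R^qf_*\Omega^p_V(\log G)(-G)=0$ for $p+q>d$.*

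Since $T_{\widehat X}(-\log E)\cong\Omega^{n-1}_{\widehat X}(\log E)(-E)$, this gives
$$H^q(\widehat X;T_{\widehat X}(-\log E))=0\qquad(q\ge2).\tag{2.1}$$
The sheaves $\mathcal O_{\widehat X}$ and $\mathcal O_E$ have no higher cohomology, by rationality and [FL, Theorem 2.5]. By the proof of [FL, Theorem 2.6(v), (vi)],
$$\operatorname{Coker}\rho\cong\operatorname{Coker}\big(H^1(\widehat X;T_{\widehat X}(-\log E))\to H^1(E;T^0_E)\big)\cong H^2(\widehat X;T_{\widehat X}(-E)).\tag{2.2}$$
For $n=3$, the signed restriction maps give an isomorphism [FL, Proposition 3.1(ii)]
$$\bigoplus_iH^1(E_i;\mathcal O_{E_i})\xrightarrow{\ \sim\ }\bigoplus_CH^1(C;\mathcal O_C).\tag{2.3}$$
In particular, each map $H^1(\mathcal O_{E_i})\to H^1(\mathcal O_{D_i})$ is injective.

Fix a generator $\Omega$ of $K_{\widehat X}$, and define $\operatorname{div}\xi$ by $\mathcal L_\xi\Omega=(\operatorname{div}\xi)\Omega$. If $f=z_1\cdots z_k$ is a local equation for $E$, then $I_D$ is generated by the partial derivatives of $f$. Since $\operatorname{div}(f\xi)=f\operatorname{div}\xi+\xi(f)$, the divergence gives a commutative diagram of sheaves of vector spaces
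$$\begin{array}{ccccccccc}
0&\to&T_{\widehat X}(-E)&\to&T_{\widehat X}(-\log E)&\to&T^0_E&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&I_D&\to&\mathcal O_{\widehat X}&\to&\mathcal O_D&\to&0.
\end{array}\tag{2.4}$$
We define $\delta$ to be the map on $H^1$ induced by the right vertical arrow.

The composition $T_{\widehat X}(-E)\to I_D/I_E$ sends $f\xi$ to $\xi(f)$. It is $\mathcal O_{\widehat X}$-linear and surjective, with kernel $\mathcal F$. As $I_D/I_E=\bigoplus_i\mathcal O_{E_i}(-D_i)$, we obtain
$$0\to\mathcal F\to T_{\widehat X}(-E)\to\bigoplus_i\mathcal O_{E_i}(-D_i)\to0.\tag{2.5}$$

**Proposition 2.2.** *The map $\delta$ induces the middle arrow of an exact sequence*
$$H^2(\widehat X;\mathcal F)\to\operatorname{Coker}\rho\to H^1(D;\mathcal O_D)\to H^3(\widehat X;\mathcal F).$$

*Proof.* The vanishing of the higher cohomology of $\mathcal O_{\widehat X}$ and $\mathcal O_E$ gives
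$$H^1(\mathcal O_D)\cong H^2(I_D)\cong H^2(I_D/I_E).$$
Now take the cohomology of (2.5) and use (2.2). Diagram (2.4) identifies the middle arrow. ∎

*Proof of Theorem 1.1(i).* Surjectivity holds because $H^3(\widehat X;\mathcal F)=0$. The group $H^2(\mathcal O_{E_i})$ is a quotient of $H^2(\mathcal O_E)=0$, and $H^1(\mathcal O_{E_i})$ injects into $H^1(\mathcal O_{D_i})$. Therefore
$$h^2(\mathcal O_{E_i}(-D_i))=h^1(\mathcal O_{D_i})-q_i=\sum_{C\subseteq D_i}g(C)+b_1(\Gamma_i)-q_i.$$
The sum over $i$ is $h^1(\mathcal O_D)$. Each double curve occurs twice, and $\sum q_i=\sum g(C)$ by (2.3). ∎

Now let $E_A$ be a locally trivial deformation of $E$. Its relative singular locus $D_A$ is a locally trivial deformation of $D$, and carries the line bundle $\Lambda(E_A)=T^1_{E_A/A}\otimes\omega_{E_A/A}^{-1}$. If $E_A$ is a divisor in a deformation $\widehat X_A$, then $T^1_{E_A/A}=\mathcal O_{D_A}(E_A)$, and adjunction gives a canonical isomorphism
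$$\Lambda(E_A)\cong K^{-1}_{\widehat X_A/A}|_{D_A}.\tag{2.6}$$
This bundle is trivial, since $H^1(\mathcal O_{\widehat X})=0$.

**Proposition 2.3.** *If $H^2(\widehat X;\mathcal F)=0$, then every locally trivial deformation $E_A$ with $\Lambda(E_A)$ trivial extends to a locally trivial deformation of $(\widehat X,E)$.*

*Proof.* We use induction on the length of $A$. Choose a small extension $A\to A_0$ with kernel $\mathbb C\varepsilon$, and extend $E_{A_0}$ to a deformation of the pair. By (2.1), this deformation lifts to a pair $(\widehat X'_A,E'_A)$ over $A$. Then $E_A$ is obtained by regluing $E'_A$ with automorphisms $1+\varepsilon\xi_{ab}$, where $\xi=(\xi_{ab})$ is a cocycle in $T^0_E$.

By (2.6), such an automorphism multiplies a generator of $\Lambda(E'_A)$ lifting $\Omega^{-1}$ by $1-\varepsilon\operatorname{div}\xi_{ab}$. Thus $\Lambda(E_A)$ has class $\pm\delta(\xi)$ in
$$\operatorname{Ker}(\operatorname{Pic}D_A\to\operatorname{Pic}D_{A_0})=H^1(D;\mathcal O_D).$$
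The equality holds because global units on $D_{A_0}$ are locally constant, and so lift to $D_A$.

Hence $\delta(\xi)=0$. By Proposition 2.2, $\xi$ lifts to $H^1(T_{\widehat X}(-\log E))$. Regluing $(\widehat X'_A,E'_A)$ by this lift gives the required pair. ∎

Theorem 1.1(ii) is thereby reduced to the vanishing of $H^2(\widehat X;\mathcal F)$ and $H^3(\widehat X;\mathcal F)$.

## 3. The threefold case: A vanishing theorem

In this section $n=3$. The $E_i$ are smooth Moishezon surfaces, hence projective.

**Theorem 3.1.** *If no rational double curve contains more than two triple points, then $H^2(\widehat X;\mathcal F)=0$.*

The first two lemmas do not use the hypothesis. The first is a form of [G1, Proposition 4.1].

**Lemma 3.2.** *There is a divisor $M=\sum m_iE_i$, with all $m_i>0$, such that*
$$-M|_{E_i}=-m_iK_{E_i}-\sum_{j\ne i}m_jD_{ij}$$
*is big for every $i$. For every nonzero effective $Z=\sum z_iE_i$, there is an $i$ with $z_i>0$ and $-Z|_{E_i}$ big.*

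*Proof.* By Hironaka's Chow lemma and resolution of singularities, there is a modification $\mu\colon\widetilde X\to\widehat X$ such that $\widetilde X$ is smooth and is the blowup of $X$ in an ideal cosupported at $x$. This ideal defines a divisor $\widetilde M$ on $\widetilde X$, and $-\widetilde M$ is relatively ample. Set $M=\mu_*\widetilde M$.

By the negativity lemma [KM, Lemma 3.39], the $\mu$-exceptional divisor $\widetilde M-\mu^*M$ is effective. On the proper transform of $E_i$, the class $-\mu^*M$ is therefore ample plus effective. This proves the first assertion.

For the second, choose $i$ maximizing $\lambda=z_i/m_i$. Then $-Z=-\lambda M+(\lambda M-Z)$, and the last divisor is effective and does not contain $E_i$. ∎

In particular, $-K_{E_i}$ is big. So $E_i$ is either $\mathbb P^2$ or admits a ruling. When $E_i$ is irrational, we denote the general fiber of its ruling by $f_i$. In that case the rational double curves on $E_i$ lie in fibers, and the others are horizontal.

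Let $\Gamma^+$ be the graph whose vertices are the $E_i$ and whose edges are the double curves of positive genus.

**Lemma 3.3.** (i) *If $E_i$ and $E_j$ are adjacent in $\Gamma^+$, then $m_i<2m_j$.*

(ii) *If $E_i$ is irrational, then $D_i\cdot f_i\le2$.*

(iii) *Each connected component of $\Gamma^+$ contains at most one rational surface.*

*Proof.* (i) Let $C\subseteq D_{ij}$ have positive genus. Let $f$ be a general fiber of a ruling of $E_j$, or a line if $E_j=\mathbb P^2$. In either case $0<-K_{E_j}\cdot f\le2\,C\cdot f$. Hence $0<-M\cdot f\le(2m_j-m_i)\,C\cdot f$.

(ii) Contract $E_i$ to a minimal ruled surface $S$, with fiber $f$ and a section $\sigma$ of minimal self-intersection $-e$. Pushing forward $-M|_{E_i}$, we see that $-K_S-\sum c_CC$ is big. Here $C$ runs over the images of the horizontal double curves, and $c_C>1/2$ by (i).

If $e\le0$, every effective divisor on $S$ is nef. Then $-K_S$ is nef and big, contrary to $K_S^2=8(1-q_i)\le0$. So $e>0$. The class $N=\sigma+ef$ is nef, and
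$$-K_S\cdot N=e+2-2q_i\le e.$$
For $C\neq\sigma$ we have $C\cdot N\ge e\,C\cdot f$. Intersecting the big class with $N$ gives $\sum_{C\ne\sigma}c_C\,C\cdot f<1$. Thus $\sum_{C\neq\sigma}C\cdot f\le1$, which proves (ii).

(iii) The isomorphism (2.3) splits over the connected components of $\Gamma^+$, so $\sum q_j=\sum g(C)$ on each of them. Choose a spanning tree rooted at a rational vertex, if there is one. For any other vertex $E_j$, the edge $C_j$ leading toward the root satisfies $g(C_j)\ge\max(q_j,1)$. The equality of the sums forces $q_j\ge1$. ∎

Next we record what is needed about a single surface. We use the Bogomolov–Sommese theorem [EV, Corollary 6.9]: for a simple normal crossing divisor $B$ on a smooth projective surface $S$, no big line bundle admits a nonzero map to $\Omega^1_S(\log B)$.

**Lemma 3.4.** *With $S$ and $B$ as above, let $R$ be the union of the rational components of $B$. Suppose that each of these meets the rest of $B$ in at most two points. Let $L$ be a line bundle with a nonzero map to $\mathcal O_S$ or to $\Omega^1_S(\log B)$.*

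(i) *If $f$ is a general fiber of a ruling and $B\cdot f\le2$, then $L\cdot f\le0$.*

(ii) *If $R$ is empty or negative definite, then $L+N$ is not big for any $\mathbb Q$-divisor $N$ supported on $R$.*

(iii) *If $R$ is nonempty and not negative definite, then $L+K_S+B$ is not big.*

*Proof.* Let $L'$ be the saturation of the image of $L$. Then $L'-L$ is effective, $L'$ is not big, and the inclusion of $L'$ vanishes at only finitely many points.

Let $C$ be either a component of $R$ or the fiber $f$ in (i). The bundle $\Omega^1_S(\log B)|_C$ has a filtration with quotients $\mathcal O_{\mathbb P^1}$ and $\mathcal O_{\mathbb P^1}(t-2)$, where $t\le2$. Therefore
$$L'\cdot C\le0.\tag{3.1}$$
This proves (i), since $f$ is nef.

For (ii), suppose that $L+N$ is big. Then $L'\equiv H+U-V$, where $H$ is an ample $\mathbb Q$-divisor, $U$ and $V$ are effective without common components, and $V$ is supported on $R$. By (3.1), $0\ge L'\cdot V\ge-V^2$. Hence $V=0$ and $L'$ is big, a contradiction.

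In case (iii), some nonzero divisor supported on $R$ has nonnegative square. Separating its positive and negative coefficients, we may take it effective. The positive part $G$ of its Zariski decomposition is nonzero, nef, effective and supported on $R$. We have $L\cdot G\le L'\cdot G\le0$ by (3.1), and $(K_S+B)\cdot G\le0$ by adjunction. A big class has positive intersection with $G$, so $L+K_S+B$ is not big. ∎

**Proposition 3.5.** *Under the hypothesis of Theorem 3.1, let $Z=\sum z_iE_i$ be effective and nonzero. Then there is an $i$ with $z_i>0$ and*
$$H^0\big(E_i;\Omega^1_{\widehat X}(\log E)(E+Z)|_{E_i}\big)=0.$$

*Proof.* Let $I=\{i:z_i>0\}$, and write $W=E+Z=\sum w_iE_i$. Thus $w_i\ge2$ for $i\in I$, and $w_i=1$ otherwise. Suppose that the group is nonzero for every $i\in I$. The residue sequence
$$0\to\Omega^1_{E_i}(\log D_i)\to\Omega^1_{\widehat X}(\log E)|_{E_i}\to\mathcal O_{E_i}\to0$$
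shows that Lemma 3.4 applies to $(E_i,D_i)$ and $L_i=-W|_{E_i}$ for each $i\in I$. Let $R_i$ be the union of the rational components of $D_i$. By Lemmas 3.3(ii) and 3.4(i),
$$L_i\cdot f_i\le0\qquad\text{if }i\in I\text{ and }E_i\text{ is irrational}.\tag{3.2}$$

We claim that if $i\in I$ and $E_i$ is rational, then $R_i$ is nonempty and not negative definite. Suppose this fails for some $i$, and let $J$ be its connected component in $\Gamma^+$. Choose $k\in I\cap J$ maximizing $\lambda=w_k/m_k$.

Every neighbor $j$ of $k$ in $\Gamma^+$ satisfies $w_j\le\lambda m_j$. For $j\in I$ this holds by the choice of $k$. For $j\notin I$, Lemma 3.3(i) gives
$$w_j=1\le\frac{w_k}2=\frac{\lambda m_k}{2}<\lambda m_j.$$
Consequently, in the expression
$$L_k=-\lambda M|_{E_k}+\sum_{j\neq k}(\lambda m_j-w_j)D_{kj},$$
only rational curves can have a negative coefficient in the sum. So $L_k+N$ is big for some $N$ supported on $R_k$.

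If $k=i$, this contradicts Lemma 3.4(ii). If $k\ne i$, then $E_k$ is irrational by Lemma 3.3(iii). In that case $N\cdot f_k=0$, so $L_k\cdot f_k>0$, contrary to (3.2). The claim follows.

Now consider $-Z|_{E_i}=L_i+K_{E_i}+D_i$ for $i\in I$. If $E_i$ is rational, this class is not big, by the claim and Lemma 3.4(iii). If $E_i$ is irrational, it has degree at most $0$ on $f_i$, by (3.2) and Lemma 3.3(ii). So it is not big for any $i\in I$, which contradicts Lemma 3.2. ∎

*Proof of Theorem 3.1.* By the formal functions theorem, it suffices to prove $H^2(\mathcal F|_Z)=0$ for every effective $Z$ supported on $E$. We use induction on $\sum z_i$. For $i$ as in Proposition 3.5, there is an exact sequence
$$0\to\mathcal F(E_i-Z)|_{E_i}\to\mathcal F|_Z\to\mathcal F|_{Z-E_i}\to0.$$
Since $K_{E_i}=E_i|_{E_i}$, the $H^2$ of the first term is Serre dual to the group in Proposition 3.5. It therefore vanishes. ∎

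This proves Theorem 1.1(ii) under (a).

**Remark 3.6.** The conclusions of Theorem 1.1(ii) also hold whenever the general hypersurface section $\{t=0\}$ through $x$ is simple elliptic or a cusp, whether or not $E$ is of one of the three types. By [FL, Theorem 4.1(i)], $t$ vanishes to order exactly one along each $E_i$. The cokernel of $t\colon T_{\widehat X}(-\log E)\to\mathcal F$ is then supported on a surface whose fiber over $x$ is a curve. Hence $H^2(\mathcal F)=0$ by (2.1).

**Example 3.7.** Let $X$ be given by $z^2=f(x_1,x_2,x_3)$, where $f$ defines a smooth plane quintic $C$. The blowup with weights $(5,2,2,2)$ is crepant. Its exceptional divisor is $\mathbb P^2$, and it has transverse $A_1$ singularities along $C$. Blowing up $C$ gives a good crepant resolution in which $E$ is the union of $\mathbb P^2$ and a ruled surface over $C$. Here $\omega_E^{-1}|_{\mathbb P^2}=\mathcal O(-2)$, and Theorem 1.1 gives $\dim\operatorname{Coker}\rho=6$.

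## 4. The nef case

The following result completes the proof of Theorem 1.1.

**Proposition 4.1.** *If $\pi$ is projective and $\omega_E^{-1}$ is nef, then $H^q(\widehat X;\mathcal F)=0$ for $q\ge2$.*

*Proof.* The bundle $L=\mathcal O_{\widehat X}(-E)$ is $\pi$-nef, and $K_{\widehat X}$ is trivial. By the relative base point free theorem [N], some $L^k$ is globally generated. Let $p\colon V\to\widehat X$ be the $k$-fold cyclic cover branched along a general member of $|L^k|$, with reduced ramification divisor $B$. Then $V$ is smooth, $G=p^*E$ is reduced, $G+B$ has simple normal crossings, and $p^*L=\mathcal O_V(B)$.

By the trace map, $\mathcal F\cong\Omega^{n-1}_{\widehat X}(\log E)(-E)\otimes L$ is a direct summand of $p_*\big(\Omega^{n-1}_V(\log G)(B-G)\big)$. Consider the filtration
$$\Omega^{n-1}_V(\log G)(-G)\subseteq\Omega^{n-1}_V(\log(G+B))(-G)\subseteq\Omega^{n-1}_V(\log G)(B-G).$$
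Its graded pieces are
$$\Omega^{n-1}_V(\log G)(-G),\qquad\Omega^{n-2}_B(\log G|_B)(-G|_B),\qquad K_B\otimes p^*L.$$
The first two have no cohomology in degrees $q\geq2$, by Theorem 2.1 applied to the Stein factorizations of $V\to X$ and $B\to X$. The third has no higher cohomology by relative Kawamata–Viehweg vanishing [N], because $B$ is generically finite over its image and $p^*L$ is relatively nef. ∎

## 5. Two counterexamples

Again let $n=3$. Both examples come from a log del Pezzo surface, by resolving its anticanonical cone, or a deformation of that cone, and then flopping some curves. For local Calabi–Yau threefolds built from such cones and their deformations, see Nam [Na] and Wang [W]. In this section one distinguished component of $E$ is denoted by $E_0$.

The flops are of the following standard kind. Let $C\subseteq E_0$ be a $(-1)$-curve, not a double curve, which meets $D_0$ transversally at exactly two smooth points, lying on distinct components $E_j$ and $E_k$. Its normal bundle in $\widehat X$ is $\mathcal O(-1)^{\oplus2}$. The Atiyah flop contracts $C$ on $E_0$ and blows up one point on each of $E_j$ and $E_k$. These two surfaces then meet transversally along the new curve, which meets $E_0$ transversally at one point. The result is again a good crepant resolution, with one new double curve and one new triple point.

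**Lemma 5.1.** *Suppose that*
$$H^0\big(E_0;\Omega^1_{E_0}(\log D_0)(2K_{E_0}+D_0)\big)\ne0.\tag{5.1}$$
*Suppose also that either $D_0$ is connected, or a circle acts on $(\widehat X,E)$ by holomorphic automorphisms, fixing $E_0$ pointwise and acting nontrivially on its normal bundle. Then $\dim\operatorname{Coker}\rho>h^1(\mathcal O_D)$.*

*Proof.* By (2.5), we must show that the coboundary
$$\partial\colon\bigoplus_jH^1(\mathcal O_{E_j}(-D_j))\to H^2(\mathcal F)$$
is not surjective. The sheaf $\mathcal G=T_{E_0}(-\log D_0)\otimes\mathcal O_{\widehat X}(-E)$ is a quotient of $\mathcal F$, so $\psi\colon H^2(\mathcal F)\to H^2(\mathcal G)$ is surjective. Its target is Serre dual to the group in (5.1). It suffices to prove $\psi\partial=0$.

By the injectivity noted after (2.3), every class in $H^1(\mathcal O_{E_j}(-D_j))$ is the coboundary of a locally constant function on $D_j$. If $j\ne0$, this function extends to the thickening $D_j+D_{0j}$. The class therefore lifts to $H^1(\mathcal O_{E_j}(-D_j-D_{0j}))$. Comparing (2.5) with its twist by $-E_0$, we see that its image under $\partial$ comes from $H^2(\mathcal F(-E_0))$. Hence it is killed by $\psi$.

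The summand with $j=0$ is zero if $D_0$ is connected. In the other case, the circle acts trivially on this summand and by a nontrivial character on $H^2(\mathcal G)$. The equivariant map $\psi\partial$ again vanishes on it. ∎

### Proof of Theorem 1.3(i)

*The surface.* On $\mathbb P^1\times\mathbb P^1$, with affine coordinates $(u,v)$, take four lines $H_j=\{u=u_j\}$ and three lines $\Sigma_k=\{v=v_k\}$. Blow up the twelve points $H_j\cap\Sigma_k$. Call the exceptional curves $C_{jk}$ for $j\le3$, and $e_k$ for $j=4$. Then blow up the three points $e_k\cap\Sigma_k$, with exceptional curves $g_k$. We keep the same names for proper transforms on the resulting surface $\widetilde S$. Thus
$$H_j^2=-3,\qquad\Sigma_k^2=-5,\qquad e_k^2=-2.$$

Let $S$ be obtained by contracting the nine disjoint curves $H_1,H_2,H_3,\Sigma_k,e_k$. The pullback of $-(K_S+\frac34H_4)$ is
$$P=-K_{\widetilde S}-\tfrac13\sum_{j\le3}H_j-\tfrac34H_4-\tfrac35\sum\Sigma_k-\tfrac38\sum e_k.$$
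It has degree $0$ on the contracted curves, and
$$P\cdot C_{jk}=\tfrac1{15},\qquad P\cdot g_k=\tfrac1{40},\qquad P\cdot H_4=\tfrac18.$$
Moreover,
$$-K_{\widetilde S}\equiv\tfrac25\sum_{j\le3}H_j+\tfrac45H_4+\tfrac23\sum\Sigma_k+\tfrac7{15}\sum e_k+\tfrac1{15}\sum C_{jk}+\tfrac2{15}\sum g_k.$$
Hence $P$ is represented by an effective divisor whose support is the full preimage of the seven lines. Every other curve meets this support. By Nakai's criterion, $-(K_S+\frac34H_4)$ is ample.

*The threefold.* Regard $(S,\frac34H_4)$ as an orbifold. Its special points have types $\frac13(1,1)$, $\frac15(1,1)$ and, at the images of the $e_k$, $\frac18(1,4)$. Let $Y$ be the coarse total space of its canonical bundle. Then $K_Y$ is trivial. By ampleness, the zero section $S$ contracts to the vertex of a normal affine cone $X$.

With the fiber coordinate written last, $Y$ has singularities
$$\tfrac13(1,1,1),\qquad\tfrac15(1,1,3),\qquad\tfrac18(1,4,3)$$
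at the special points, and $\frac14(1,0,3)$ along the rest of $H_4$. Each group acts faithfully on the last coordinate. So $Y-S$ is smooth, and the singularity of $X$ is isolated.

Resolve these points crepantly by unimodular triangulations of the corresponding lattice triangles. In the first two cases the triangulation is unique. It produces a $\mathbb P^2$, respectively a chain of two surfaces, and no triple points. In the third case, choose a triangulation in which the neighbors of $(0,0,1)$ are $\frac18(2,0,6)$, $\frac18(1,4,3)$ and $(0,1,0)$.

These resolutions glue with the minimal resolution of the transverse $A_3$ singularities along $H_4$. We obtain a $\mathbb C^*$-equivariant good crepant resolution of $X$, in which the proper transform $E_0$ of $S$ is $\widetilde S$.

Flop the nine disjoint curves $C_{jk}$. Each of $H_1,H_2,H_3,\Sigma_1,\Sigma_2,\Sigma_3$ now contains three triple points, and each new double curve contains one. A double curve mapping onto $H_4$ has at most one triple point over each of the three special points, and no others. The remaining double curves are toric, with at most two triple points.

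*The section.* After the flops, $D_0=\sum H_j+\sum\Sigma_k+\sum e_k$, and only the $e_k$ and $g_k$ are exceptional for $E_0\to\mathbb P^1\times\mathbb P^1$. Set
$$\eta=\frac{dv\otimes(du\wedge dv)^{\otimes2}}{\prod_{j=1}^4(u-u_j)\prod_{k=1}^3(v-v_k)^2}.$$
Away from the exceptional curves, including at infinity, this is a regular section of the bundle in (5.1). In coordinates centered at $H_4\cap\Sigma_k$, it is a unit times
$$uv\;\frac{dv}v\otimes\Big(\frac{du}u\wedge\frac{dv}v\Big)^{\otimes2}.$$
Regularity along $e_k\subseteq D_0$ requires only that $uv$ vanish there. Along $g_k$, the function $uv$ vanishes to order $3$, which cancels the poles of the other factors. Thus (5.1) holds. The $\mathbb C^*$-action lifts to the flop and fixes $E_0$ pointwise, so Lemma 5.1 applies. ∎

### Proof of Theorem 1.3(ii)

*The weighted blowup.* Give $(x_1,x_2,z,y_1,y_2)$ the weights $(4,4,5,7,7)$. The initial forms of the equations are
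$$F_1=z(y_1+y_2)-x_1^3-x_2^3,\qquad F_2=y_1y_2-x_1z^2,$$
of degrees $12$ and $14$.

The cone $\{F_1=F_2=0\}$ is singular only along the three lines where $z=y_1=y_2=0$. Indeed, at any other singular point we would have $dF_2\ne0$ and $dF_1=\lambda\,dF_2$. The case $\lambda=0$ gives only the origin. If $\lambda\neq0$, then $z=\lambda y_1=\lambda y_2\ne0$ and $\lambda^2x_1=-1$, whereas $F_2=0$ gives $\lambda^2x_1=1$.

Thus $F_1,F_2$ define a normal surface $S\subseteq\mathbb P(4,4,5,7,7)$ with $K_S=\mathcal O_S(-1)$. The weighted blowup $Y\to X$ is given by
$$z(y_1+y_2)=x_1^3+x_2^3,\qquad y_1y_2=x_1(z^2-t^6x_1^4),$$
where $t$ has weight $-1$ and $S=\{t=0\}$. Its discrepancy is $27-12-14-1=0$. Along $S$, the threefold $Y$ has exactly the following singular points.

- The point $Q_0$ where only $z\neq0$. It has type $\frac15(1,3,1)$ in the coordinates $(x_2,y_1,t)$.
- The points $Q_k$, $k=1,2$, where only $y_k\ne0$. They have type $\frac17(1,1,5)$ in the coordinates $(x_1,x_2,t)$.
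- The three points $P_j$ where $z=y_1=y_2=0$ and $x_2=\zeta_jx_1$, with $\zeta_j^3=-1$. There $Y$ is $\{y_1y_2=z^2-t^6\}/\mu_4$, with weights $(3,3,1,3)$ on $(y_1,y_2,z,t)$.

These singularities are isolated, so $X$ has an isolated singularity.

*The resolution.* At $P_j$, first take the $\mu_4$-equivariant small resolution obtained by blowing up $(y_1,z-t^3)$. Its two charts have coordinates $(s_k,y_k,t)$, $k=1,2$, where
$$s_1=(z-t^3)/y_1,\qquad s_2=(z+t^3)/y_2=s_1^{-1}.$$
Each quotient chart has type $\frac14(2,1,1)$.

Each of the cyclic quotients above has a unique toric crepant resolution. Together these give a good crepant resolution of $X$. The triangulations show that all double curves are rational, and that all triple points lie on the proper transform $\widetilde S$ of $S$.

The double curves $G$ on $\widetilde S$ are listed below. They are cut out by distinct components of $E$. The third column gives the corresponding monomial valuation $\nu_G$ in the orbifold chart. The number $a_G=\nu_G(t)$ is the coefficient in $K_{\widetilde S}=\mu^*K_S-\sum a_GG$, where $\mu\colon\widetilde S\to S$. The last column is computed on $S$, with $k=1$ in the rows where no $k$ is specified.

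| Point | $G$ | $\nu_G$ | $a_G$ | $\nu_G(z/y_k)$ |
|---|---|---|---|---|
| $Q_0$ | $H_0$ | $\frac15(1,3,1)$ | $1/5$ | $-3/5$ |
| $Q_0$ | $\Sigma_0$ | $\frac15(2,1,2)$ | $2/5$ | $-1/5$ |
| $Q_k$ | $\Sigma_k$ | $\frac17(1,1,5)$ | $5/7$ | $3/7$ |
| $P_j$ | $H_j$ | $\frac14(0,2,2)$ | $1/2$ | $0$ |
| $P_j$, chart $k$ | $e_{jk}$ | $\frac14(2,1,1)$ | $1/4$ | $1/2$ |

Among these curves, $H_0$ meets $\Sigma_0$, and $H_j$ meets $e_{j1}$ and $e_{j2}$ for $j=1,2,3$. There are no other intersections.

*The flops.* Put $y_3=-y_1-y_2$, and consider the five curves on $S$
$$C_k=\{x_1=y_{3-k}=0\}\quad(k=1,2),\qquad C'_j=\{y_3=0,\ x_2=\zeta_jx_1\}\quad(j=1,2,3).$$
They are the curves $zy_k=x_2^3$ and $y_1^2=-x_1z^2$ in $\mathbb P(4,5,7)$. Their anticanonical degrees are $12/140$ and $14/140$, respectively. Each is a copy of $\mathbb C^*$ completed by two points: $Q_0$ and $Q_k$ for $C_k$, and $Q_0$ and $P_j$ for $C'_j$. They meet one another only at $Q_0$.

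In the chart at $Q_0$, their equations are $y_1=x_2^3$, $y_1=0$ and $x_2=-\zeta_jy_1^2$. Now $y_1/x_2^3$ is a coordinate on $H_0$, and $x_2/y_1^2$ is a coordinate on $\Sigma_0$. At the other end, $C_k$ is given by $x_1=0$ and $C'_j$ by $s_1^2=-1$.

The proper transforms are therefore disjoint smooth rational curves. The curve $C_k$ meets only the double curves $H_0$ and $\Sigma_k$, and $C'_j$ meets only $\Sigma_0$ and $H_j$, each once and transversally. Hence
$$K_{\widetilde S}\cdot C_k=-\tfrac3{35}-\tfrac15-\tfrac57=-1,\qquad K_{\widetilde S}\cdot C'_j=-\tfrac1{10}-\tfrac25-\tfrac12=-1.$$

Let $\widehat X$ be the flop of these five $(-1)$-curves, and let $E_0$ be the transform of $\widetilde S$. The graph $\Gamma_0$ is a tree: $\Sigma_0$ meets $H_0,\dots,H_3$, and each of these four curves meets two further leaves. All triple points still lie on $E_0$. So every other $\Gamma_i$ consists of at most one star together with isolated vertices. By Theorem 1.1(i), $H^1(D;\mathcal O_D)=0$.

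*The section.* Each $z/y_k$ has weight $-2$, and so is a rational section of $2K_S$. Set
$$\eta=\frac z{y_3}\,d\log\frac{y_1}{y_2}=\frac z{y_1}\,d\log\frac{y_2}{y_3}=\frac z{y_2}\,d\log\frac{y_3}{y_1}.$$
This is a nonzero rational section of $\Omega^1_{E_0}(2K_{E_0})$. We check that it is a regular section of the bundle in (5.1) at the generic point of every curve of $E_0$. Note that $d\log$ of a rational function has at most a logarithmic pole along any curve.

Along a double curve $G$, the order of $z/y_k$ as a section of $2K_{E_0}$ is $\nu_G(z/y_k)-2a_G$. By the table this is at least $-1$ for a suitable $k$, as required.

Any other curve of $E_0$ is a curve of $S$ different from the five flopped curves. If $y_1y_2y_3$ does not vanish on it, then $\eta$ is regular there. The locus $y_3=0$ consists of the $C'_j$. On a component of $y_1y_2=0$ other than $C_1,C_2$, we have $z=0$ and generically $y_3\ne0$. There the zero of $z/y_3$ cancels the pole of $d\log(y_1/y_2)$.

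Thus (5.1) holds. Since $D_0$ is connected, Lemma 5.1 shows that $\rho$ is not surjective. ∎
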